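\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{citethm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Op}{Op}

\begin{document}
\title[Artin's theorem in the Weyl algebra]{Artin's theorem for stably positive elements of the Weyl algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Positivstellensatz for the Weyl algebra $\cW(d)$ which holds for every $d$ and requires no ellipticity. Suppose that an element $c$ is positive in the Schr\"odinger representation and stays positive when small multiples of its iterated commutators with the generators are added to it. Then $r^\ast cr$ is a sum of hermitian squares for some nonzero $r\in\cW(d)$. In fact $c$ is a sum of hermitian squares in a ring of fractions that acts on the Schwartz space, so the certificate implies positivity. The theorem applies to the anti-Wick quantization of every nonnegative polynomial. It also applies to $c+\varepsilon(1+N)^{m-1}$ for every nonnegative $c$ of degree $2m$ and every $\varepsilon>0$, where $N$ is the number operator. For our ring of fractions and $d,m\ge2$ the exponent $m-1$ cannot be replaced by $m-2$. Schm\"udgen's problem, which asks for such an $r$ for all nonnegative $c$, is not settled in full. The remaining elements lie on the boundary of the positive cone in every finite dimensional translation invariant subspace that contains them.
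\end{abstract}

\maketitle

\section{Introduction}

This paper is about extending Artin's solution of Hilbert's 17th problem \cite{artin} to the Weyl algebra $\cW(d)$. Let $c\in\cW(d)$ be nonnegative in the Schr\"odinger representation $\pi_0$. Is there a nonzero $r\in\cW(d)$ such that $r^\ast cr$ is a sum of hermitian squares? The question is due to Schm\"udgen, see \cite[Section 4.1]{survey} and \cite[Problem 1]{ss}. Such an identity does not by itself imply that $c$ is nonnegative, so one also wants denominators that are invertible in $\pi_0$. Hastings \cite[Conjecture 1]{hastings} conjectured that invertible denominators exist for positive definite $c$.

The known Positivstellens\"atze assume ellipticity. Schm\"udgen \cite{sch1} treated strictly positive elements whose principal symbol has no nontrivial real zero.\footnote{A note in the arXiv version of \cite{sch1} says that this condition follows from strict positivity. The element $1+q_1^2$ shows that it does not.} Cimpri\v c \cite{cim} derived a variant from his intersection theorem for maximal quadratic modules, and \cite{sch3} gives a version for $d=1$ with another notion of ellipticity. These results correspond to Reznick's theorem on uniform denominators \cite{rez1}, not to Artin's theorem. Their denominators are fixed in advance. Those of \cite{sch1} are polynomials in $N$, and they cannot suffice in general, because there are nonnegative forms $f$ such that $|x|^{2k}f$ is not a sum of squares for any $k$, see \cite{rez2}. Without ellipticity, nonnegative elements are known to be limits of sums of squares of growing degree \cite{nav}, but this gives no certificate for a given element. The restriction to elliptic symbols is also an obstacle in recent work on the quantum mechanical bootstrap \cite{keren}.

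We replace ellipticity by a condition that allows every nonnegative principal symbol. Write $\partial^\beta$ for the partial derivatives with respect to the generators. Up to scalars, these are iterated commutators with the generators. We call a nonzero symmetric $c$ \textit{stably positive} if there is an $\varepsilon>0$ such that $\pi_0(c\pm\varepsilon\,\partial^\beta c)\ge0$ for all $\beta$. This is an operator analogue of the condition that a polynomial is as large as its strength in the sense of H\"ormander \cite[Chapter 10]{hor}.

The paper has three parts. The first (Sections \ref{defsec} and \ref{fracsec}) constructs a ring of fractions $\cR$ of $\cW(d)$ that acts on the Schwartz space and maps to the Weyl skew field.

The second part (Sections \ref{commsec}--\ref{mainsec}) proves that stably positive elements are sums of hermitian squares in $\cR$. We write such an element as a partial expectation of a positive matrix polynomial in \textit{commuting} elements of $\cW(2d)$. To this polynomial we apply Artin's theorem, and we remove the denominator by solving a finite linear system over $\cR$. The commuting elements are those of Arthurs and Kelly \cite{ak}, and the reduction to them imitates continuous variable teleportation \cite{bk}. Translations are used to compare commutative and noncommutative algebras in a related way in \cite{werner} and \cite{rieffel}.

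The third part (Sections \ref{appsec} and \ref{sharpsec}) contains applications and a counterexample. Altogether we obtain:

\begin{citethm}
Let $d\ge1$ and let $c$ be a symmetric element of $\cW(d)$ that satisfies one of the following conditions:
\begin{enumerate}
\item $c$ is stably positive,
\item $c$ is the anti-Wick quantization of a nonnegative polynomial,
\item $\deg c\le 2m$ and $\pi_0(c)\ge\varepsilon\,\pi_0(1+N)^{m-1}$ for some $m\ge1$ and $\varepsilon>0$.
\end{enumerate}
Then $c$ is a sum of hermitian squares in $\cR$. In particular, there are $r,s_1,\dots,s_l\in\cW(d)$ with $r\ne0$ and $r^\ast cr=\sum_j s_j^\ast s_j$.

If $d,m\ge2$ and the exponent in $(3)$ is replaced by $m-2$, then $c$ need not be a sum of hermitian squares in $\cR$.
\end{citethm}

The hypothesis of \cite{sch1} amounts to (3) with exponent $m$. Case (2) involves no strict inequality, and on principal symbols it gives back Artin's theorem for forms. We do not answer Schm\"udgen's question for all nonnegative elements. We also do not obtain the conjecture of \cite{hastings} in its stated form, since our invertible denominators are matrices.

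\section{Definitions and elementary examples}
\label{defsec}

For a complex $\ast$-algebra $R$ let $\Sigma(R)$ be the set of finite sums of elements $x^\ast x$. We write $x\succeq y$ if $x-y\in\Sigma(R)$, and $\re x=(x+x^\ast)/2$. Inner products are linear in the second argument. The letters $C$ and $\kappa$ denote positive constants that may change from line to line.

The algebra $\cW=\cW(d)$ has symmetric generators
\[
z=(z_1,\dots,z_{2d})=(q_1,\dots,q_d,p_1,\dots,p_d)
\]
with $[q_j,p_k]=i\delta_{jk}$ and $[q_j,q_k]=[p_j,p_k]=0$. It is a simple Noetherian domain, and $\cD$ denotes its skew field of fractions. It acts by $\pi_0$ on $\cS=\cS(\RR^d)$, and we often omit $\pi_0$. Let $\cW_+$ be the cone of elements that are nonnegative on $\cS$, and write $b\ge b'$ for $b-b'\in\cW_+$.

Put $a_j=(q_j+ip_j)/\sqrt2$, $N_j=a_j^\ast a_j$ and $N=\sum_jN_j$. Let $\cF$ be the linear span of the Hermite functions $e_\nu$, let $\cF_n$ be the span of those with $|\nu|\le n$, and let $P_n$ be the projection onto $\cF_n$. If $\deg b\le\ell$ and $t\in\RR$, then
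\begin{equation}\label{order}
\|(1+N)^{-t/2}b\varphi\|\le C\,\|(1+N)^{(\ell-t)/2}\varphi\|\qquad(\varphi\in\cS).
\end{equation}

Let $\cP=\CC[x_1,\dots,x_{2d}]$, with complex conjugation as involution. If $y$ is a $2d$-tuple of elements with scalar commutators, then $f(y)$ denotes the symmetrized evaluation of $f\in\cP$ at $y$, and $y^\beta$ that of $x^\beta$. The map $f\mapsto f(z)$ identifies $\cP$ with $\cW$ as a vector space with involution. Under it the partial derivatives $\partial_j$ become derivations of $\cW$, and each $\ad z_j$ is a linear combination of them. The translations $\tau_x=\exp(\sum x_j\partial_j)$, $x\in\RR^{2d}$, become $\ast$-automorphisms. They preserve $\cW_+$ because they are implemented by the Weyl unitaries. See \cite{folland} for these facts.

If the tuples $y$ and $y'$ commute with each other and $b,b'\in\cW$, then
\begin{align}
f(y+y')&=\sum_\beta\frac1{\beta!}(\partial^\beta f)(y)\,y'^\beta,\label{taylor}\\
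bb'&=\sum_\beta\frac1{\beta!}(\ad z)^\beta(b')\,\partial^\beta b.\label{leibniz}
\end{align}
Both formulas are binomial expansions when $f$ and $b$ are powers of linear forms, and such powers span $\cP$ and $\cW$.

A nonzero finite dimensional subspace $V$ of $\cW$ (or of $\cP$) is \textit{admissible} if $V^\ast=V$ and $\partial_jV\subseteq V$ for all $j$. The second condition is equivalent to translation invariance, and it implies $1\in V$. If $G$ and $H$ are admissible, then the span $GH$ of all products is admissible and is the same in $\cW$ and in $\cP$. Indeed, by the Moyal formula the two multiplications differ by the exponential of a nilpotent operator on $G\otimes H$.

Interior points of a cone in $V$ are always taken in the real space of symmetric elements of $V$. An element is stably positive if and only if it is an interior point of $V\cap\cW_+$ for some admissible $V$. One can always take for $V$ the span of its derivatives.

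\begin{ex}
Let $0\ne c\in\cW_+$ and let $\mu$ be a nondegenerate Gaussian measure on $\RR^{2d}$, of arbitrarily small variance. Then $\int\tau_xc\,d\mu(x)$ is stably positive and has the same principal symbol as $c$. To see this, let $V$ be the span of the translates of $c$. If a nonzero linear functional on $V$ is nonnegative on $V\cap\cW_+$, then its value at $\tau_xc$ is a nonzero nonnegative polynomial in $x$, whose integral is positive.
\end{ex}

\section{A ring of fractions}
\label{fracsec}

A \textit{frame} is a matrix $v$ over $\cW$, with $s$ columns say, for which there are complex matrices $K,A_1,\dots,A_{2d}$ such that
\[
Kv=I_s\quad\text{and}\quad\partial_jv=A_jv\quad(j=1,\dots,2d).
\]
Its \textit{Gram matrix} is $\Lambda_v=v^\ast v$. Note that $\Lambda_v\succeq\|K\|^{-2}I_s$. A frame is \textit{$\delta$-slow} if the $A_j$ can be chosen with operator norm at most $\delta$.

\begin{ex}
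A basis of an admissible space is a column frame. Choose a basis of symmetric elements $g_i$ adapted to the filtration by degree and replace $g_i$ by $\delta^{\deg g_i}g_i$. As $\delta\to0$ the frame becomes arbitrarily slow.

In the same way, for an integer $t\ge0$ the column
\[
v^{(t)}=(\delta^{|\gamma|}a^\gamma)_{|\gamma|\le t},\qquad a^\gamma=a_1^{\gamma_1}\cdots a_d^{\gamma_d},
\]
is a frame that is arbitrarily slow for small $\delta$. Its Gram matrix is diagonal in the basis $e_\nu$, and the eigenvalue at $e_\nu$ lies between two positive multiples of $(1+|\nu|)^t$.
\end{ex}

The product of two Gram matrices is not symmetric, but its real part is positive when one of the frames is slow.

\begin{prop}\label{slow}
For every frame $h$ there is a $\delta>0$ such that every $\delta$-slow column frame $v=(v_i)$ satisfies
\[
\re(\Lambda_v\Lambda_h)\succeq\frac12\sum_i(hv_i)^\ast(hv_i).
\]
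\end{prop}

\begin{proof}
By the Leibniz rule, $(\ad z)^\beta(h^\ast h)=h^\ast B_\beta h$ for complex matrices $B_\beta$ that depend only on $h$. We can take $B_0=I$ and $B_\beta=0$ for $|\beta|>2\deg h$. We also have $\partial^\beta v=A_\beta v$ with $A_0=I$ and $\|A_\beta\|\le\delta^{|\beta|}$. Formula \eqref{leibniz} gives
\[
\sum_iv_i^\ast v_i\,h^\ast h=Y^\ast(I+X)Y,\qquad X=\sum_{\beta\ne0}\frac1{\beta!}A_\beta\otimes B_\beta,
\]
where $Y$ is the column of blocks $hv_i$. If $\delta$ is small in terms of $h$, then $\|X\|\le\frac12$. The complex matrix $\frac12I+\re X$ is then positive semidefinite, hence a hermitian square.
\end{proof}

\begin{prop}\label{invert}
The Gram matrix of a frame $h$ with $s$ columns is invertible over $\cD$ and acts bijectively on $\cS^s$.
\end{prop}

\begin{proof}
Since $\Lambda_h\succeq\kappa I_s$, it is injective on $\cS^s$. If it were singular over $\cD$, it would annihilate a nonzero column over $\cW$, and hence a nonzero vector of $\cS^s$.

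Let $\eta\in\cS^s$. The operator $P_n\Lambda_h$ is positive definite on $\cF_n^s$, so there is a $\zeta_n\in\cF_n^s$ with $P_n\Lambda_h\zeta_n=P_n\eta$. Take $v=v^{(t)}$ slow enough for Proposition \ref{slow}. Since $\Lambda_v\zeta_n\in\cF_n^s$, we get
\begin{equation}\label{galerkin}
\kappa\|v\zeta_n\|^2\le\re\langle\Lambda_v\zeta_n,\Lambda_h\zeta_n\rangle
=\re\langle\Lambda_v\zeta_n,\eta\rangle\le\|v\zeta_n\|\,\|v\eta\|.
\end{equation}
As $t$ is arbitrary, the sequence $\zeta_n$ is bounded in $\cS^s$. So it has a subsequence converging in $\cS^s$, and the limit solves $\Lambda_h\zeta=\eta$.
\end{proof}

Let $\cR$ be the universal localization of $\cW$ at the Gram matrices of all frames, see \cite{cohn}. That is, for each frame $v$ we adjoin the entries of a matrix $\Lambda_v^{-1}$, subject only to the relations saying that it is a two-sided inverse of $\Lambda_v$. The involution extends to $\cR$ so that these inverses are hermitian. By Proposition \ref{invert}, the inclusion $\cW\subseteq\cD$ extends to a $\ast$-homomorphism $\cR\to\cD$, and $\pi_0$ extends to a $\ast$-representation of $\cR$ on $\cS$. Therefore
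\begin{equation}\label{sound}
\cW\cap\Sigma(\cR)\subseteq\cW_+\cap\Sigma(\cD).
\end{equation}
By the Ore condition, an element $c\in\cW$ lies in $\Sigma(\cD)$ if and only if $r^\ast cr\in\Sigma(\cW)$ for some nonzero $r\in\cW$.

\section{Reduction to commuting variables}
\label{commsec}

Let $\cW'$ be a second copy of $\cW$, with number operator $N'$, and put $z'=(q_1',\dots,q_d',-p_1',\dots,-p_d')$. The elements
\[
Z_j=z_j+z_j'\in\cW\otimes\cW'=\cW(2d)
\]
are symmetric and commute with each other. So $f\mapsto f(Z)$ is a $\ast$-homomorphism from $\cP$ to $\cW\otimes\cW'$. By \eqref{taylor} it maps each admissible $V$ into $V\otimes\cW'$.

Let $M_s(V)_+$ be the cone of hermitian $s\times s$ matrices over $V\subseteq\cP$ that are positive semidefinite at every point of $\RR^{2d}$. For $\chi=(\chi_1,\dots,\chi_s)\in\cF^s$ and $F\in M_s(V)$, define the partial expectation of $F(Z)$ by
\[
\Theta_\chi(F)=\sum_\beta\frac1{\beta!}\sum_{j,k}\langle\chi_j,z'^\beta\chi_k\rangle\,(\partial^\beta F_{jk})(z)\in V.
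\]

\begin{prop}\label{teleport}
Let $V$ be admissible and let $c$ be an interior point of $V\cap\cW_+$. Then $c=\Theta_\chi(F)$ for some $s$, some nonzero $\chi\in\cF^s$ and some interior point $F$ of $M_s(V)_+$.
\end{prop}

\begin{proof}
Given $\varphi,\chi\in\cF^s$ and $b=f(z)\in V$, put
\[
F^b_{jk}(x)=\langle\varphi_j,(\tau_xb)\varphi_k\rangle=\sum_\beta\frac1{\beta!}\langle\varphi_j,z^\beta\varphi_k\rangle(\partial^\beta f)(x).
\]
If $b\in\cW_+$, then $F^b\in M_s(V)_+$. Let $\Psi=\sum_j\varphi_j\otimes\chi_j\in\cS(\RR^d\times\RR^d)$. By \eqref{taylor},
\[
Tb:=\Theta_\chi(F^b)=\sum_\alpha\frac1{\alpha!}\langle\Psi,Z^\alpha\Psi\rangle\,\partial^\alpha b .
\]

The operator $T$ on $V$ can be made arbitrarily close to the identity. Namely, let $\Psi_\sigma(y,y')$ be the unit vector proportional to
\[
\exp\big(-|y+y'|^2/\sigma^2-\sigma^2|y-y'|^2\big).
\]
The $Z_j$ act as multiplications by the coordinates of $y+y'$ and as derivatives with respect to $y-y'$. Hence $\langle\Psi_\sigma,Z^\alpha\Psi_\sigma\rangle=O(\sigma^{|\alpha|})$ as $\sigma\to0$. It remains to approximate $\Psi_\sigma$ in the Schwartz topology by an element $\Psi$ of $\cF\otimes\cF$. So we can fix $\varphi$ and $\chi$ such that $T$ is invertible and $T^{-1}c$ is an interior point of $V\cap\cW_+$.

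The map that sends $b$ to the polynomial $\langle e_0,(\tau_xb)e_0\rangle$ is unipotent on $V$, and it takes $V\cap\cW_+$ to nonnegative polynomials. Thus $V$ is spanned by nonnegative polynomials. Multiplying them by constant positive semidefinite matrices, we see that $M_s(V)_+$ spans $M_s(V)$, so it has an interior point $F_0$. For small $\varepsilon>0$ the element $b=T^{-1}(c-\varepsilon\Theta_\chi(F_0))$ lies in $\cW_+$. Then $F=F^b+\varepsilon F_0$ is as required.
\end{proof}

\section{The choice of a denominator}
\label{densec}

In this section all products are taken in $\cP$, and we abbreviate $\Sigma_s=\Sigma(M_s(\cP))$. We use the matrix form of Artin's theorem \cite{gr,djo}: if a hermitian matrix $F$ over $\cP$ is positive semidefinite on $\RR^{2d}$, then $k^2F\in\Sigma_s$ for some nonzero real polynomial $k$. It follows from the scalar case by diagonalizing $F$ over the field of rational functions. For interior points, the denominator can be replaced by the Gram matrix of a frame.

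\begin{prop}\label{denom}
Let $V$ be admissible and let $F$ be an interior point of $M_s(V)_+$. There are admissible spaces $G,H,L$ and a basis $h=(h_j)$ of $H$ consisting of real polynomials such that $\lambda=\sum_jh_j^2$ has the following properties:
\begin{enumerate}
\item $\lambda\in L\subseteq H^2$ and $LV\subseteq G^2$,
\item for every basis $(g_i)$ of $G$ consisting of real polynomials there is a $\kappa>0$ such that $\lambda F-\kappa\sum_ig_i^2\,I_s\in\Sigma_s$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose finitely many elements of $M_s(V)_+$ whose convex hull is a neighbourhood of $F$, and let $k$ be the product of their Artin denominators. Then $k^2\tau_{-x}(F+F')\in\Sigma_s$ for all sufficiently small $x\in\RR^{2d}$ and all sufficiently small hermitian $F'\in M_s(V)$. Translating back, we get
\begin{equation}\label{translates}
(\tau_xk)^2(F+F')\in\Sigma_s
\end{equation}
for all such $x$ and $F'$.

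Let $H$ and $L$ be the spans of the translates of $k$ and of $k^2$. Both are spanned by arbitrarily small translates. So we can choose translates $k_1,\dots,k_l$ as in \eqref{translates} such that the $k_j$ span $H$ and the $k_j^2$ span $L$. Put $\lambda=\sum_jk_j^2$. This is a positive definite quadratic form in any real basis of $H$, so $\lambda=\sum_jh_j^2$ for a suitable real basis $h$. By \eqref{translates}, $\lambda F+k_j^2F'\in\Sigma_s$ for all $j$ and all small $F'$. Hence $\lambda F$ is an interior point of $\Sigma_s\cap M_s(LV)$. Looking at $(1,1)$ entries, we see that $LV$ is spanned by sums of squares.

Let $G$ be the span of all real polynomials $g$ such that $y-g^2\in\Sigma(\cP)$ for some $y\in LV$. These polynomials have bounded degree and form a translation invariant set, so $G$ is admissible. Since $LV$ is spanned by sums of squares, $LV\subseteq G^2$. Choose a basis $(g_i)$ of $G$ among these polynomials, with corresponding elements $y_i\in LV$. For small $\kappa$ we have $\lambda F-\kappa\sum_iy_iI_s\in\Sigma_s$, which gives (2) for this basis. A change of basis only changes $\kappa$.
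\end{proof}

\section{The Positivstellensatz}
\label{mainsec}

\begin{thm}\label{main}
For every admissible space $V$, the cones $V\cap\cW_+$ and $V\cap\Sigma(\cR)$ have the same interior. In particular, every stably positive element belongs to $\Sigma(\cR)$.
\end{thm}

\begin{proof}
By \eqref{sound} it suffices to show that every interior point $c$ of $V\cap\cW_+$ lies in $\Sigma(\cR)$. Choose $\chi$ and $F$ by Proposition \ref{teleport}, and $G,H,L,h,\lambda$ by Proposition \ref{denom}. Put $U=GH$ and $\Omega=\sum_iu_i^\ast u_i\in\cW$, where $(u_i)$ is a basis of $U$.

\medskip
\textit{Step 1: Two inequalities.}
Let $E$ be the space of finite sums $\zeta=\sum_\nu e_\nu\otimes\zeta_\nu$ with columns $\zeta_\nu\in\cR^s$. The ring $\cR$ acts on the coefficients from the left. The algebra $\cW'$, the functions of $N'$ and the projections $P_n$ act on the $e_\nu$. We regard $\chi$ as an element of $E$ with scalar coefficients. Put
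\[
\langle\xi,\zeta\rangle=\sum_\nu\xi_\nu^\ast\zeta_\nu,\qquad|\zeta|^2=\langle\zeta,\zeta\rangle,\qquad Q_t(\zeta)=\sum_\nu(1+|\nu|)^t\zeta_\nu^\ast\Omega\zeta_\nu .
\]
These are elements of $\cR$, and all inequalities between them refer to $\Sigma(\cR)$.

If $B\in\Sigma(M_s(\cW\otimes\cW'))$, then $\langle\zeta,B\zeta\rangle\succeq0$. Moreover, an inequality between complex hermitian forms on a power of $\cF$ remains valid for vectors with coefficients in $\cR$. The reason is that a given vector involves only finitely many $e_\nu$, and a positive semidefinite complex matrix is a hermitian square.

Let $B\in M_s(U^2\otimes\cW')$ have degree at most $\ell$ in $\cW'$. Write $B=\sum u_i^\ast u_j\otimes b_{ij}$, so that $\langle\xi,B\zeta\rangle=\sum\langle u_i\xi,b_{ij}u_j\zeta\rangle$. Then \eqref{order} gives
\begin{equation}\label{cs}
2\re\langle\xi,B\zeta\rangle\preceq\theta\,Q_t(\xi)+C\theta^{-1}Q_{\ell-t}(\zeta)
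\end{equation}
for all $\theta>0$, $t\in\RR$ and $\xi,\zeta\in E$, with $C$ depending only on $B$, $\ell$ and $t$.

Let $f$ be a column of polynomials that spans an admissible space. If $\ell$ is large in terms of this space, then
\begin{equation}\label{compare}
|f(Z)\zeta|^2\succeq\kappa\,|(1+N')^{-\ell/2}f(z)\zeta|^2\qquad(\zeta\in E).
\end{equation}
Indeed, we may assume that $f$ is a basis adapted to the filtration by degree. Then \eqref{taylor} gives $f(Z)=\Gamma f(z)$ with a unitriangular matrix $\Gamma$ over $\cW'$, and we apply \eqref{order} to the entries of $\Gamma^{-1}$.

From now on $\ell$ is fixed so that \eqref{compare} holds for the spaces $H$ and $U$, and so that $\lambda(Z)$ and $F(Z)$ have degree at most $\ell$ in $\cW'$.

\medskip
\textit{Step 2: Approximate division by $\lambda(Z)$.}
Let $w_n$ be the matrix over $\cW$ that represents the restriction of $h(Z)$ to $\cF_n\otimes\cR$ in the basis $e_\nu$. It is a frame, because $H$ is closed under derivatives and contains $1$. Its Gram matrix represents $P_n\lambda(Z)$ on $\cF_n\otimes\cR$. Hence $P_n\lambda(Z)$ is bijective on $P_nE$.

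Put $\Lambda=\Lambda_{w_0}=\Theta_{e_0}(\lambda)$. Then $\Lambda\in L$, and $\Lambda$ is invertible in $\cR$. The entries of the column $w_0$ span $H$, since they lie in $H$ and include the elements $\Theta_{e_0}(h_j)$, and $\Theta_{e_0}$ is unipotent on $H$.

Choose a basis $g=(g_i)$ of $G$ consisting of real polynomials, so slow that Proposition \ref{slow} applies both to the frame $w_0$ over $\cW$ and to the frame $h(Z)$ over $\cW\otimes\cW'$. Write $\Lambda_g=\sum_ig_i(z)^2$. Then
\begin{equation}\label{coercive}
\re(\Lambda_g\Lambda)\succeq\kappa\,\Omega .
\end{equation}
By Proposition \ref{denom}(1), inequality \eqref{cs} applies to each of
\[
\Lambda_g\Lambda,\qquad\Lambda_g\lambda(Z),\qquad\Lambda F(Z)\Lambda .
\]

Let $\chi\in\cF_{n_0}^s$ and $n>n_0+\ell$. Define $\zeta\in P_nE$ and $\rho\in E$ by
\begin{equation}\label{division}
P_n\lambda(Z)\zeta=\Lambda\chi,\qquad\lambda(Z)\zeta=\Lambda(\chi+\rho).
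\end{equation}
Then $P_n\rho=0$. All constants below are independent of $n$.

\medskip
\textit{Step 3: Bounds for $\zeta$ and $\rho$.}
Let $t\ge0$ be an integer. Let $v'=v^{(t)}$ be a sufficiently slow frame over $\cW'$ as in Section \ref{fracsec}, and let $v$ be the column frame with entries $g_i(z)\otimes v'_\gamma$. Thus $\Lambda_v=\Lambda_g\otimes\Lambda_{v'}$. By Proposition \ref{slow} and \eqref{compare},
\begin{align*}
\re\langle\Lambda_v\zeta,\lambda(Z)\zeta\rangle
&\succeq\frac12\sum_{i,\gamma}|h(Z)g_i(z)v'_\gamma\zeta|^2\\
&\succeq\kappa\sum_{i,\gamma}|(1+N')^{-\ell/2}h(z)g_i(z)v'_\gamma\zeta|^2
\succeq\kappa\,Q_{t-\ell}(\zeta).
\end{align*}
In the last step we used that the products $h_j(z)g_i(z)$ span $U$ and that the $v'_\gamma$ do not increase $N'$. On the other hand $\Lambda_v\zeta\in P_nE$, so \eqref{division} and \eqref{cs} give
\[
\re\langle\Lambda_v\zeta,\lambda(Z)\zeta\rangle=\re\langle\zeta,\Lambda_g\Lambda\Lambda_{v'}\chi\rangle\preceq\frac\kappa2\,Q_{t-\ell}(\zeta)+C\,\Omega .
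\]
Since $t$ is arbitrary, we conclude that
\begin{equation}\label{upper}
Q_t(\zeta)\preceq C_t\,\Omega\qquad\text{for all }t.
\end{equation}

Next put $\xi=(1+N')^{\ell+1}\rho$. Since $P_n\xi=0$, it follows from \eqref{coercive}, \eqref{division} and \eqref{cs} that
\begin{align*}
\kappa\,Q_{\ell+1}(\rho)\preceq\re\langle\xi,\Lambda_g\Lambda\rho\rangle&=\re\langle\xi,\Lambda_g\lambda(Z)\zeta\rangle\\
&\preceq\frac\kappa2\,Q_{-\ell-1}(\xi)+C\,Q_{2\ell+1}(\zeta).
\end{align*}
Here $Q_{-\ell-1}(\xi)=Q_{\ell+1}(\rho)$, so $Q_{\ell+1}(\rho)\preceq C\,\Omega$ by \eqref{upper}. As $\rho_\nu=0$ for $|\nu|\le n$, this gives
\begin{equation}\label{small}
Q_\ell(\rho)\preceq Cn^{-1}\Omega .
\end{equation}

Finally, $\chi\ne0$ and $\chi\in P_nE$. So the same three formulas give
\[
\kappa\,\Omega\preceq\re\langle\chi,\Lambda_g\Lambda\chi\rangle=\re\langle\chi,\Lambda_g\lambda(Z)\zeta\rangle\preceq\frac\kappa2\,\Omega+C\,Q_{-\ell}(\zeta).
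\]
Therefore
\begin{equation}\label{lower}
Q_{-\ell}(\zeta)\succeq\kappa\,\Omega .
\end{equation}

\medskip
\textit{Step 4: The certificate.}
Let $B=\Lambda F(Z)\Lambda$. We have $B\chi\in P_nE$, so $\langle B\chi,\rho\rangle=0$. Also $\langle\chi,B\chi\rangle=\Lambda\Theta_\chi(F)\Lambda=\Lambda c\Lambda$. By \eqref{division}, and because the $Z_j$ commute,
\[
\Lambda c\Lambda+\langle\rho,B\rho\rangle=\langle\chi+\rho,B(\chi+\rho)\rangle=\langle\zeta,(\lambda^2F)(Z)\zeta\rangle .
\]
Proposition \ref{denom}(2), \eqref{compare} and \eqref{lower} give
\[
\langle\zeta,(\lambda^2F)(Z)\zeta\rangle\succeq\kappa\sum_{i,j}|(g_ih_j)(Z)\zeta|^2\succeq\kappa\,Q_{-\ell}(\zeta)\succeq\kappa\,\Omega .
\]
By \eqref{cs} with $t=\ell/2$ and \eqref{small}, $\langle\rho,B\rho\rangle\preceq Cn^{-1}\Omega$. Hence
\[
\Lambda c\Lambda\succeq(\kappa-Cn^{-1})\,\Omega .
\]
For large $n$ the right side lies in $\Sigma(\cR)$. Since $\Lambda$ is symmetric and invertible in $\cR$, we get $c\in\Sigma(\cR)$.
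\end{proof}

\begin{rem}
Every stably positive $c$ lies in every maximal proper quadratic module $M$ of $\cW$. Indeed, $M$ has support zero because $\cW$ is simple. So it extends to a proper quadratic module of $\cD$, whose intersection with $\cW$ equals $M$ by maximality, see \cite[Sections 3 and 4]{cim}. The intersection theorem of \cite[Section 6]{cim} then yields elements $r_j\in\cW$ with $\sum_jr_j^\ast cr_j\in1+\Sigma(\cW)$.
\end{rem}

\section{Applications of the Positivstellensatz}
\label{appsec}

The \textit{anti-Wick quantization} of $f\in\cP$ is $\Op(f)=\Theta_{e_0}(f)$. It is obtained by writing $f$ in the complex coordinates corresponding to $a_j,a_j^\ast$ and placing all $a_j$ to the left of all $a_j^\ast$.

\begin{thm}\label{antiwick}
If $f$ is a nonnegative polynomial on $\RR^{2d}$, then $\Op(f)\in\Sigma(\cR)$.
\end{thm}

\begin{proof}
We may assume that $f\ne0$, and we show that $\Op(f)$ is stably positive. For $\varphi\in\cS$ we have $\langle\varphi,\Op(f)\varphi\rangle=\int f\mathcal Q_\varphi$, where $\mathcal Q_\varphi\ge0$ is the Husimi function of $\varphi$, see \cite[Section 2.7]{folland}. For each $x$ we can write $\mathcal Q_\varphi(x+y)=|\Phi(y)|^2e^{-|y|^2/2}$, with $\Phi$ entire on $\RR^{2d}\cong\CC^d$. Since $\log|\Phi|$ is subharmonic, the mean of $\log\mathcal Q_\varphi$ over the unit ball around $x$ is at least $\log\mathcal Q_\varphi(x)-\frac12$.

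The mean of $\log f$ over this ball is at least $\log\max_\beta|\partial^\beta f(x)|-C$, with $C$ depending only on $d$ and $\deg f$. For a cube in place of the ball, this standard estimate follows in one variable by factoring the polynomial, and in general by induction on the number of variables. It passes to the inscribed ball because $f\le C\max_\beta|\partial^\beta f(x)|$ on the cube.

Adding the two estimates and applying Jensen's inequality, we get
\[
|\partial^\beta f(x)|\,\mathcal Q_\varphi(x)\le C\int_{|y|\le1}(f\mathcal Q_\varphi)(x+y)\,dy .
\]
Integration over $x$ gives $\pm\partial^\beta\Op(f)=\pm\Op(\partial^\beta f)\le C\Op(f)$. Now apply Theorem \ref{main}.
\end{proof}

For a form $f$, the principal symbols in an identity $r^\ast\Op(f)r=\sum_js_j^\ast s_j$ represent $f$ as a sum of squares of rational functions. So Theorem \ref{antiwick} lifts Artin's theorem to the Weyl algebra.

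\begin{thm}\label{garding}
Let $c\in\cW$ be symmetric of degree at most $2m$, where $m\ge1$, and let $\varepsilon>0$.
\begin{enumerate}
\item If $c\ge\varepsilon(1+N)^{m-1}$, then $c\in\Sigma(\cR)$.
\item If $m\ge2$ and $c\ge\varepsilon(1+N)^{m-1}-C_0$ for some $C_0\in\RR$, then $r^\ast cr\in\Sigma(\cW)$ for some nonzero $r\in\cW$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $|\beta|\ge2$, then $\deg\partial^\beta c\le2m-2$. So $\pm\partial^\beta c\le C(1+N)^{m-1}\le Cc$ by \eqref{order}. Translating $c$ by a unit coordinate vector and by its negative gives
\[
0\le c\pm\partial_jc+\sum_{k\ge2}\frac{(\pm1)^k}{k!}\partial_j^kc .
\]
Hence also $\pm\partial_jc\le Cc$, and $c$ is stably positive.

(2) By (1) and \eqref{sound}, $c+C_0-\frac\varepsilon2(1+N)^{m-1}\in\Sigma(\cD)$. Polynomials in $N$ or in $N_1$ with nonnegative coefficients lie in $\Sigma(\cW)$. In particular $(1+N)^{m-1}\succeq N_1$. The identity
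\[
a_1^k(N_1-k)a_1^{\ast k}=N_1(N_1+1)\cdots(N_1+k)
\]
shows that $N_1-k\in\Sigma(\cD)$ for every positive integer $k$. Therefore $\frac\varepsilon2(1+N)^{m-1}-C_0\in\Sigma(\cD)$, and so $c\in\Sigma(\cD)$.
\end{proof}

\begin{ex}
Let $c$ be a Hamiltonian of degree four, in any number of modes, such that $c-\mu N$ is bounded below for some $\mu>0$. Let $E_0=\inf\{\langle\varphi,c\varphi\rangle:\varphi\in\cS,\ \|\varphi\|=1\}$. Taking convex combinations of the two lower bounds, we see that for every $E<E_0$ there is an $\varepsilon>0$ with $c-E\ge\varepsilon(1+N)$. Hence
\[
E_0=\sup\{E\in\RR:\ c-E\in\Sigma(\cR)\}.
\]
The quartic part of the symbol may have any real zero set.
\end{ex}

\begin{rem}
By G\aa rding's inequality, part (2) of Theorem \ref{garding} covers all symmetric elements of positive degree with positive definite principal symbol. (Take $m=2$ for elements of degree two.) So for the elements considered in \cite{sch1} and \cite{cim} a single multiplier $r$ always suffices, although we do not control its shape as they do.
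\end{rem}

\section{The exponent cannot be lowered}
\label{sharpsec}

We show that Theorem \ref{garding}(1) fails for the next smaller power of $1+N$. The example is modelled on the element $(N-1)(N-2)$ of $\cW(1)$, which is nonnegative but is not a sum of hermitian squares, see \cite{fs}.

\begin{thm}\label{sharp}
Let $d,m\ge2$, $J=N_1-N_2$ and
\[
c=(1+N)^{m-2}\Big(J(J+1)+\frac18\Big).
\]
Then $\deg c=2m$ and $c\ge\frac18(1+N)^{m-2}$, but $c\notin\Sigma(\cR)$.
\end{thm}

\begin{proof}
The inequality holds because $J$ has integer eigenvalues. We construct an $\cR$-module in which $J$ has half-integer eigenvalues.

Put $\theta=(0,\frac12,0,\dots,0)$. Let $\cW$ act on the span of an orthonormal family $e_\nu$, $\nu\in\ZZ^d$, by
\[
a_je_\nu=\sqrt{\nu_j+\theta_j}\;e_{\nu-1_j},\qquad a_j^\ast e_\nu=\sqrt{\nu_j+\theta_j+1}\;e_{\nu+1_j},
\]
with a fixed choice of square roots of negative numbers. Let $\Pi_n$ be the projection onto the box $\max_j|\nu_j-n|\le n/2$. Near this box the square roots are real, so every computation of bounded degree respects the involution once $n$ is large. Let $\omega_n$ be the diagonal operator with eigenvalues $1+\sum_j(\nu_j-n)^2/n$.

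Call a sequence \textit{negligible} if its norm is $O(n^{-t})$ for every $t$. Consider the sequences $\psi=(\psi_n)$ with $\psi_n=\Pi_n\psi_n$ for which there is a $\sigma$ such that $\|\omega_n^t\psi_n\|=O(n^\sigma)$ for every $t$. Let $\mathcal M$ be the space of these sequences modulo the negligible ones. Near the boundary of the box $\omega_n\ge n/16$, so the part of $\psi$ located there is negligible. It follows that $b\psi=(\Pi_nb\psi_n)$ defines an action of $\cW$ on $\mathcal M$. The pairing $(\langle\psi_n,\psi_n'\rangle)_n$ is well defined modulo negligible sequences, and $b^\ast$ is adjoint to $b$.

Let $h$ be a frame with $s$ columns. We claim that $\Lambda_h$ is bijective on $\mathcal M^s$. For large $n$ we have $\Pi_n\Lambda_h\Pi_n\ge\kappa\Pi_n$, which gives injectivity. For $\eta\in\mathcal M^s$, let $\zeta_n=\Pi_n\zeta_n$ solve $\Pi_n\Lambda_h\zeta_n=\eta_n$. Let $v$ be the column of all products of $t$ factors from the list
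\[
1,\qquad\frac{\delta a_j}{\sqrt n},\qquad\frac{\delta a_j^\ast}{\sqrt n},\qquad\frac{\delta^2(N_j-n)}{\sqrt n}\qquad(j=1,\dots,d).
\]
This frame is $Ct\delta$-slow with $C$ independent of $n$. Its Gram matrix is diagonal, and on the box it is comparable to $\omega_n^t$ uniformly in $n$. For small $\delta$, the computation \eqref{galerkin} gives $\|\omega_n^{t/2}\zeta_n\|\le C_t\|\omega_n^{t/2}\eta_n\|$ for all large $n$. Hence $\zeta\in\mathcal M^s$, and the claim follows.

So the action of $\cW$ on $\mathcal M$ extends to $\cR$, and it still respects adjoints. If $c$ were in $\Sigma(\cR)$, then $\langle\psi_n,c\psi_n\rangle$ would be nonnegative up to a negligible sequence for every $\psi\in\mathcal M$. But for $\psi_n=e_{(n,\dots,n)}$ we have $J\psi_n=-\frac12\psi_n$, and so $\langle\psi_n,c\psi_n\rangle\le-\frac18$.
\end{proof}

\begin{rem}
Theorem \ref{sharp} concerns the ring $\cR$. It does not exclude an identity $r^\ast cr\in\Sigma(\cW)$ with some other denominator $r$.
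\end{rem}

By Theorem \ref{main}, a counterexample to Schm\"udgen's problem must lie on the boundary of $V\cap\cW_+$ for every admissible $V$ that contains it. We do not know whether such an element exists. We also do not know whether, for stably positive $c$, the element $r$ can always be chosen to act bijectively on $\cS$.

\begin{thebibliography}{99}

\bibitem{ak} E. Arthurs, J. L. Kelly, \textit{On the simultaneous measurement of a pair of conjugate observables}, Bell System Tech. J. \textbf{44} (1965), 725--729.
\bibitem{artin} E. Artin, \textit{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 100--115.
\bibitem{bk} S. L. Braunstein, H. J. Kimble, \textit{Teleportation of continuous quantum variables}, Phys. Rev. Lett. \textbf{80} (1998), 869--872.
\bibitem{cim} J. Cimpri\v c, \textit{Maximal quadratic modules on $\ast$-rings}, Algebr. Represent. Theory \textbf{11} (2008), 83--91, arXiv:0807.5011.
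\bibitem{cohn} P. M. Cohn, Skew Fields, Theory of General Division Rings, Cambridge University Press, 1995.
\bibitem{djo} D. \v Z. Djokovi\'c, \textit{Hermitian matrices over polynomial rings}, J. Algebra \textbf{43} (1976), 359--374.
\bibitem{folland} G. B. Folland, Harmonic Analysis in Phase Space, Princeton University Press, 1989.
\bibitem{fs} J. Friedrich, K. Schm\"udgen, \textit{$n$-positivity of unbounded $\ast$-representations}, Math. Nachr. \textbf{141} (1989), 233--250.
\bibitem{gr} D. Gondard, P. Ribenboim, \textit{Le 17e probl\`eme de Hilbert pour les matrices}, Bull. Sci. Math. \textbf{98} (1974), 49--56.
\bibitem{hastings} M. B. Hastings, \textit{Perturbation theory and the sum of squares}, arXiv:2205.12325.
\bibitem{hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, 1983.
\bibitem{keren} D. Keren, \textit{Stationarity is not enough: tightness of the quantum mechanical bootstrap and the copositive cone}, arXiv:2608.07047.
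\bibitem{nav} M. Navascu\'es, A. Garc\'ia-S\'aez, A. Ac\'in, S. Pironio, M. B. Plenio, \textit{A paradox in bosonic energy computations via semidefinite programming relaxations}, New J. Phys. \textbf{15} (2013), 023026.
\bibitem{rez1} B. Reznick, \textit{Uniform denominators in Hilbert's seventeenth problem}, Math. Z. \textbf{220} (1995), 75--97.
\bibitem{rez2} B. Reznick, \textit{Some concrete aspects of Hilbert's 17th problem}, Contemp. Math. \textbf{253} (2000), 251--272.
\bibitem{rieffel} M. A. Rieffel, \textit{Deformation quantization for actions of $\RR^d$}, Mem. Amer. Math. Soc. \textbf{106} (1993), no. 506.
\bibitem{ss} Y. Savchuk, K. Schm\"udgen, \textit{Positivstellens\"atze for algebras of matrices}, Linear Algebra Appl. \textbf{436} (2012), 758--788.
\bibitem{sch1} K. Schm\"udgen, \textit{A strict Positivstellensatz for the Weyl algebra}, Math. Ann. \textbf{331} (2005), 779--794, arXiv:math/0403076.
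\bibitem{survey} K. Schm\"udgen, \textit{Noncommutative real algebraic geometry -- some basic concepts and first ideas}, in: Emerging Applications of Algebraic Geometry, Springer, 2009, 325--350.
\bibitem{sch3} K. Schm\"udgen, \textit{Algebras of fractions and strict Positivstellens\"atze for $\ast$-algebras}, J. Reine Angew. Math. \textbf{647} (2010), 57--86.
\bibitem{werner} R. Werner, \textit{Quantum harmonic analysis on phase space}, J. Math. Phys. \textbf{25} (1984), 1404--1411.

\end{thebibliography}
\end{document}
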